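\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dv}{\underline{d}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ini}{\operatorname{in}}

\title[The possible degrees of separators]{The possible degrees of the separators of a fat point in $\pr^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fat points, separators, Hilbert function, resolutions, order ideals}
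\subjclass{13D40, 13D02, 14M05}

\begin{document}

\begin{abstract}
Let $P$ be a point of multiplicity $m$ in a set of fat points $Z\subseteq\pr^n$. Guardo, Marino, and Van Tuyl attached to $P$ a tuple $\deg_Z(P)$ of separator degrees, and showed that it is constrained by the Hilbert function of $Z$ and by the last syzygy module of $I_Z$. For all $n\geq2$ and $m\geq1$, and over any infinite field, we determine exactly which tuples occur with a given Hilbert function, and exactly which occur with a given last syzygy module. In $\pr^2$ the known necessary condition is sufficient for every Betti table. In $\pr^3$ it is not, and we give explicit inequalities that characterize the pairs $(H_Z,\deg_Z(P))$.
\end{abstract}
\maketitle

\section{Introduction}

The Hilbert functions of finite sets of points in $\pr^n$ are classified by order ideals of monomials. This is the content of the theorems of Macaulay and of Geramita, Maroscia, and Roberts \cite{GMR}. The purpose of this paper is to prove a classification of the same kind which also records the degrees of the separators of a fat point.

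Let $k$ be an infinite field and $R=k[x_0,\ldots,x_n]$. Let $Z\subseteq\pr^n$ be a set of fat points in which $P$ has multiplicity $m$, and let $Z'$ be obtained from $Z$ by lowering this multiplicity to $m-1$. A form in $I_{Z'}\setminus I_Z$ is a {\it separator} of $P$. The module $I_{Z'}/I_Z$ has $\nu=\binom{m+n-2}{n-1}$ minimal generators, and their degrees $d_1\leq\cdots\leq d_\nu$ form the tuple $\deg_Z(P)$.

For reduced points this invariant goes back to Orecchia \cite{O}, and it underlies the treatment of the Cayley-Bacharach property by Geramita, Kreuzer, and Robbiano \cite{GKR}. Its possible values for a given Hilbert function or resolution were studied in \cite{GMR}, by Abrescia, Bazzotti, and Marino \cite{ABM}, and by Bazzotti \cite{Ba}. The definition for fat points is due to Guardo, Marino, and Van Tuyl \cite{GMV}. Guardo and Van Tuyl carried it over to products of projective spaces \cite{GV1,GV2}. Separators of arbitrary zero-dimensional schemes are studied by Beccari and Massaza \cite{BM} and by Kreuzer, Long, and Robbiano \cite{KLR}.

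Our starting point is the main theorem of \cite{GMV}, proved there over an algebraically closed field of characteristic zero. It states that
\[\Delta H_{Z'}(t)=\Delta H_Z(t)-|\{i \mid d_i=t\}|,\]
and that $\bigoplus_i R(-d_i-n)$ is a summand of the last module $\F_{n-1}$ in the minimal free resolution of $I_Z$. In the language of \cite{GMV}, the tuple $\deg_Z(P)$ is therefore a {\it permissible vector} for the Hilbert function and a {\it socle-vector} for the resolution. These conditions are necessary, but they are not sufficient, even for a double point in $\pr^3$ (Example \ref{ex:fail}). To our knowledge, no necessary and sufficient conditions were known for $m\geq2$.

To state such conditions, consider a finite order ideal $\OO$ of monomials in $n$ variables $y_1,\ldots,y_{n-1},z$, that is, a finite set of monomials closed under taking divisors. A {\it corner} of $\OO$ is an element which divides no other element. We call $\OO$ {\it $m$-pointed} if, for every monomial $u$ of degree less than $m$ in the $y_i$, some $uz^b$ is a corner. These $\nu$ corners are the {\it marked} corners.

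After the preliminaries of Section 2, we show in Section 3 how to turn a pointed order ideal into a set of fat points. In Sections 4 and 5 we go in the opposite direction. The main idea there is to cut $Z$ with a hyperplane {\it through} $P$, where one would normally take an artinian reduction. The outcome is the following theorem.

\begin{theorem}\label{main}
Let $n\geq2$ and $m\geq1$, and let $Z$ range over the sets of fat points in $\pr^n$ in which $P$ has multiplicity $m$.
\begin{enumerate}
\item[(a)] \emph{[Theorem \ref{thm:hf}]} There is a $Z$ with $\Delta H_Z=h$ and $\deg_Z(P)=(d_1,\ldots,d_\nu)$ if and only if there is an $m$-pointed order ideal with $h(t)$ elements in each degree $t$ whose marked corners have degrees $d_1,\ldots,d_\nu$.
\item[(b)] \emph{[Corollary \ref{cor:last}]} There is a $Z$ with $\deg_Z(P)=(d_1,\ldots,d_\nu)$ and
\[\F_{n-1}=\bigoplus_{i=1}^{\nu}R(-d_i-n)\oplus\bigoplus_{j=1}^rR(-a_j-n)\]
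if and only if there is an $m$-pointed order ideal whose marked corners have degrees $d_1,\ldots,d_\nu$ and whose other corners have degrees $a_1,\ldots,a_r$.
\end{enumerate}
Both statements remain true if the other points of $Z$ are required to be reduced, or if they are replaced by an arbitrary zero-dimensional scheme.
\end{theorem}

Theorem \ref{thm:hf} also translates (a) into a finite system of numerical conditions. In characteristic zero, pointed order ideals give the sharp upper bound for every graded Betti number of $Z$ in terms of $H_Z$ and $\deg_Z(P)$ (Theorem \ref{thm:res}). In $\pr^2$ we prove the full converse of the theorem of \cite{GMV}: every socle-vector of every Betti table occurs (Theorem \ref{thm:plane}).

In Section 6 we reduce (a) to explicit inequalities in two cases. The first is the Cayley-Bacharach case in any $\pr^n$, where all the separators have the largest possible degree (Theorem \ref{thm:cb}). The second is the general case in $\pr^3$ (Theorem \ref{thm:p3}). There the inequalities relate degrees that are far apart, and we show that this is unavoidable: unlike in Macaulay's theorem, no criterion that compares a bounded number of consecutive degrees can exist (Example \ref{ex:nonlocal}).

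We do not prescribe the multiplicities of the other points. That problem contains the classification of the Hilbert functions of double points in $\pr^2$, for which see Carlini, Catalisano, Guardo, and Van Tuyl \cite{CCGV}. For $n\geq3$ we also do not classify the entire Betti tables that occur.

\section{Preliminaries and notation}

We first fix the setting, and then recall the theorems of Macaulay and Green.

\begin{convention}\label{conv}
Let $n\geq2$ and $m\geq1$. Let $P\in\pr^n$ be a $k$-rational point, and let $Y$ be a zero-dimensional scheme, possibly empty, whose support does not contain $P$. The schemes $Z=mP+Y$ and $Z'=(m-1)P+Y$ are defined by $I_P^m\cap I_Y$ and $I_P^{m-1}\cap I_Y$. We choose coordinates so that
\[R=k[y_1,\ldots,y_{n-1},z,\ell],\qquad I_P=(y_1,\ldots,y_{n-1},\ell),\]
and $\ell$ vanishes at no point of $Y$. A general linear form in $I_P$ has this property. We put
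\[T=k[y_1,\ldots,y_{n-1}],\qquad S=T[z]=R/(\ell),\qquad \q=(y_1,\ldots,y_{n-1})S,\]
and we let $V=T[\ell]_{m-1}$, a vector space of dimension $\nu$.
\end{convention}

For fat points the next lemma is essentially contained in \cite[Section 3]{GMV}.

\begin{lemma}\label{lem:sep}
We have $I_Z:\ell=I_Z:I_P=I_{Z'}$. The module $M=I_{Z'}/I_Z$ is free over $R/I_P=k[z]$, with a basis in degrees $m-1\leq d_1\leq\cdots\leq d_\nu$.
\end{lemma}

\begin{proof}
The first claim follows from $I_P^m:\ell=I_P^{m-1}$, $I_Y:\ell=I_Y$, and $I_PI_{Z'}\subseteq I_Z$. The module $M$ embeds in $I_P^{m-1}/I_P^m=k[z]\otimes_kV$, so it is free over $k[z]$. Its rank is $\deg Z-\deg Z'=\nu$.
\end{proof}

We set $\deg_Z(P)=(d_1,\ldots,d_\nu)$. The image of $M_t$ in $k[z]\otimes V$ has the form $z^{t-m+1}W_t$ for a subspace $W_t\subseteq V$, where $W_t=0$ for $t<m-1$. The spaces $W_t$ increase with $t$, they do not depend on the coordinates, and
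\[\dim_kW_t=H_Z(t)-H_{Z'}(t)=|\{i\mid d_i\leq t\}|.\]
Here $H_Z(t)=\dim_k(R/I_Z)_t$. For any function $f$ we write $\Delta f(t)=f(t)-f(t-1)$.

\begin{definition}
An {\it admissible pair} $(h,\dv)$ consists of a finitely supported function $h:\N\to\N$ with $h(t)=\binom{t+n-1}{n-1}$ for $t<m$, and a tuple $\dv$ of integers $m-1\leq d_1\leq\cdots\leq d_\nu$. For $t\geq m-1$ we put
\[c(t)=|\{i\mid d_i\geq t\}|\qquad\text{and}\qquad q(t)=h(t)-c(t).\]
Thus $q(m-1)=0$. The pair {\it occurs} if it equals $(\Delta H_Z,\deg_Z(P))$ for some $Z$ as in Convention \ref{conv}.
\end{definition}

The pair $(\Delta H_Z,\deg_Z(P))$ is always admissible, because $I_Z$ has no nonzero forms of degree less than $m$.

A {\it lex segment} is the span of an initial set of monomials of one degree, listed in decreasing lexicographic order. Given $j\geq1$, write $a\in\N$ as $\sum_{i=1}^j\binom{a_i}{i}$ with $a_j>\cdots>a_1\geq0$, and put
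\[a^{\langle j\rangle}=\sum_{i=1}^j\binom{a_i+1}{i+1},\qquad a_{\langle j\rangle}=\sum_{i=1}^j\binom{a_i-1}{i},\]
where $\binom{p}{i}=0$ for $p<i$.

\begin{theorem}[{Macaulay, Green; see \cite[Section 4.2]{BH}, \cite{G1}}]\label{thm:MG}
Let $U$ be a subspace of codimension $a$ of the forms of degree $j\geq1$ in a polynomial ring over $k$.
\begin{enumerate}
\item[(a)] The products of $U$ with linear forms span a space of codimension at most $a^{\langle j\rangle}$. If $U$ is a lex segment, this space is the lex segment of codimension $a^{\langle j\rangle}$.
\item[(b)] The image of $U$ modulo a general linear form has codimension at most $a_{\langle j\rangle}$. If $U$ is a lex segment, its image modulo the last variable is the lex segment of codimension $a_{\langle j\rangle}$.
\end{enumerate}
\end{theorem}

By (a), replacing each graded piece of a homogeneous ideal of $T$ by the lex segment of the same dimension gives an ideal, called its {\it lex ideal}. This operation preserves inclusions of the forms $I\subseteq I'$ and $T_1I'\subseteq I$.

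For $0\leq a\leq\nu$, define
\[\rho(a)=(a_{\langle m-1\rangle})^{\langle m-1\rangle}\ \text{ if } m\geq2,\qquad \rho(a)=(n-1)a\ \text{ if } m=1.\]
Write $\overline W\subseteq T_{m-1}$ for the image of $W\subseteq V$ modulo $\ell$. The two parts of Theorem \ref{thm:MG} combine as follows; the case $m=1$ is trivial.

\begin{corollary}\label{cor:rho}
If $W\subseteq V$ has codimension $a$ and $\ell\in(I_P)_1$ is general, then $T_1\overline W$ has codimension at most $\rho(a)$ in $T_m$. If $W$ is a lex segment for $y_1>\cdots>y_{n-1}>\ell$, then $T_1\overline W$ is the lex segment of codimension $\rho(a)$.
\end{corollary}

\section{Constructing fat points from order ideals}

In this section we show that every pointed order ideal comes from one fat point and some reduced points.

\begin{definition}
For an $m$-pointed order ideal $\OO\subseteq S$, let $h_\OO(t)$ be the number of its elements of degree $t$. Let $\dv(\OO)$ be the tuple of degrees of its marked corners, in nondecreasing order. Let $J_\OO\subseteq S$ be the ideal spanned by the monomials outside $\OO$.
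\end{definition}

The corners of $\OO$ form a basis of $\soc(S/J_\OO)$. Hence the last syzygy module of $J_\OO$ has one summand $S(-t-n)$ for each corner of degree $t$.

The proof below uses Hartshorne's lifting of monomial ideals \cite{Ha,GGR}. We apply it to a smaller order ideal, and we place the fat point at infinity in the direction of the $z$-axis.

\begin{theorem}\label{thm:build}
Let $\OO$ be an $m$-pointed order ideal. There is a reduced set $Y$ of $k$-rational points such that $Z=mP+Y$ satisfies $\Delta H_Z=h_\OO$ and $\deg_Z(P)=\dv(\OO)$, and $I_Z$ has the same graded Betti numbers as $J_\OO$.
\end{theorem}

\begin{proof}
For a monomial $u\in T$, let $\pi(u)=|\{b\mid uz^b\in\OO\}|$. Then $\pi(y_ju)\leq\pi(u)$, and the inequality is strict when $\deg u<m$, because $uz^{\pi(u)-1}$ is then a corner. So the function
\[\eta(u)=\pi(u)-\max\{m-\deg u,0\}\]
satisfies $\eta(y_ju)\leq\eta(u)$. It vanishes in large degrees, and hence is nonnegative. Thus $\OO_0=\{uz^b\mid b<\eta(u)\}$ is a finite order ideal, possibly empty. Let $J_0\subseteq R$ be generated by the monomials of $S$ outside $\OO_0$, and put
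\[K=J_0\cap I_P^m,\qquad K'=J_0\cap I_P^{m-1}.\]

We first compute the invariants of these monomial ideals. The ideal $K$ is spanned by the $uz^b\ell^e$ with $b\geq\eta(u)$ and $\deg u+e\geq m$. Its associated primes are among $I_P$ and $(y_1,\ldots,y_{n-1},z)$. So $R/K$ is Cohen-Macaulay of dimension one, and $z-\ell$ is a nonzero divisor on it. Setting $\ell=z$ turns $K$ into the ideal generated by the $uz^{\pi(u)}$, which is $J_\OO$. Therefore $K$ has the Betti numbers of $J_\OO$, and the first difference of the Hilbert function of $R/K$ is $h_\OO$.

The module $K'/K$ has as a basis the monomials $uz^b\ell^{m-1-\deg u}$ with $\deg u<m$ and $b\geq\eta(u)$. For fixed $u$ there is one in each degree starting from
\[\eta(u)+m-1=\deg u+\pi(u)-1,\]
which is the degree of the marked corner belonging to $u$. Hence $\dim_k(K'/K)_t$ is the number of marked corners of degree at most $t$.

We now replace $J_0$ by a radical ideal. Choose distinct $\theta_0,\theta_1,\ldots\in k$, and define a $k$-linear map $D:R\to R$ by
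\[D(y^az^b\ell^e)=\ell^e\prod_{i=1}^{n-1}\prod_{j<a_i}(y_i-\theta_j\ell)\prod_{j<b}(z-\theta_j\ell).\]
It sends a monomial to itself plus terms with a higher power of $\ell$, so it is bijective in each degree. For $w=y^az^b$, let $Q_w$ be the point with $y_i=\theta_{a_i}$, $z=\theta_b$, and $\ell=1$. Let $Y=\{Q_w\mid w\in\OO_0\}$.

For monomials $w,w'\in S$, the form $D(w\ell^e)$ is nonzero at $Q_{w'}$ if and only if $w$ divides $w'$. It follows that $D(J_0)\subseteq I_Y$. It also follows, by triangularity, that no nontrivial combination of the forms $D(w\ell^{t-\deg w})$ with $w\in\OO_0$ and $\deg w\leq t$ vanishes on $Y$. Hence $I_Y=D(J_0)$. Since $\ell$ and the $y_i-\theta_j\ell$ lie in $I_P$, we have $D(I_P^r)\subseteq I_P^r$ for all $r$, and equality holds by dimension. Thus
\[I_Z=D(K)\qquad\text{and}\qquad I_{Z'}=D(K').\]
This gives $\Delta H_Z=h_\OO$ and $\deg_Z(P)=\dv(\OO)$.

Finally, let $\widetilde K\subseteq\widetilde R$ be the polarization of $K$, where $\widetilde R$ has at least one copy of each variable. It is Cohen-Macaulay of height $n$ and has the Betti numbers of $K$ \cite[Section 1.6]{HH}. Map $\widetilde R$ onto $R$ by sending the $j$-th copies of $y_i$, $z$, $\ell$ (for $j\geq0$) to $y_i-\theta_j\ell$, $z-\theta_j\ell$, $\ell$. Because $D$ preserves divisibility of monomials, the image of $\widetilde K$ is $D(K)=I_Z$. This ideal also has height $n$, so a basis of the linear forms in the kernel is a regular sequence on $\widetilde R/\widetilde K$. Hence $I_Z$ has the Betti numbers of $\widetilde K$.
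\end{proof}

\begin{example}
Let $n=3$ and $m=2$, and let $\OO$ have corners $z^2,y_1z,y_2z$. Then $\OO_0=\{1,y_1,y_2\}$, so $Y$ consists of three points spanning a plane that misses $P$. We obtain $\Delta H_Z=(1,3,3)$ and $\deg_Z(P)=(2,2,2)$.
\end{example}

\section{Classifying Hilbert functions and separator degrees}

We now prove Theorem \ref{main}(a). Let $Z$ be as in Convention \ref{conv}, and let $N\subseteq S$ be the image of $I_Z$ modulo $\ell$. The first lemma is an instance of the Castelnuovo exact sequence, a standard tool for fat points (see, for example, \cite{CHT}).

\begin{lemma}\label{lem:section}
We have $N\subseteq\q^m$, and $\dim_k(\q^m/N)_t=q(t)$ for all $t\geq m$.
\end{lemma}

\begin{proof}
The inclusion holds because $I_Z\subseteq I_P^m$. By Lemma \ref{lem:sep}, the sequence
\[0\longrightarrow (R/I_{Z'})(-1)\stackrel{\ell}{\longrightarrow}R/I_Z\longrightarrow S/N\longrightarrow0\]
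is exact. So $\dim_k(S/N)_t=H_Z(t)-H_{Z'}(t-1)=h(t)+\nu-c(t)$. Now subtract $\dim_k(S/\q^m)_t=\nu$.
\end{proof}

For a homogeneous ideal $I\subseteq S$ and $b\geq0$, let $I^{[b]}\subseteq T$ be the set of coefficients of $z^b$ in the elements of $I$ of $z$-degree at most $b$. We call these the {\it layers} of $I$; they are Green's partial elimination ideals \cite{G2}. They form an increasing chain of homogeneous ideals, and
\begin{equation}\label{eq:layers}
\dim_kI_t=\sum_{b\geq0}\dim_kI^{[b]}_{t-b}.
\end{equation}

\begin{lemma}\label{lem:layer}
For all $b\geq0$ we have $T_1\overline W_{m+b-1}\subseteq N^{[b]}$.
\end{lemma}

\begin{proof}
If $w\in W_{m+b-1}$, then $I_{Z'}$ contains a form $F$ which is $z^bw$ plus terms of smaller $z$-degree. Each $y_jF$ lies in $I_Z$, and we reduce it modulo $\ell$.
\end{proof}

The next lemma assembles a pointed order ideal from a part inside $\q^m$ and a part outside it.

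\begin{lemma}\label{lem:glue}
Let $(h,\dv)$ be admissible, and let $L\subseteq\q^m$ be a monomial ideal with $\dim_k(\q^m/L)_t=q(t)$ for all $t\geq m$. Suppose that the monomials of $V$ are listed as $w_1,\ldots,w_\nu$ so that, for all $i$ and $j$,
\begin{enumerate}
\item[(a)] if $\ell$ divides $w_i$, then $y_jw_i/\ell$ precedes $w_i$;
\item[(b)] if $\ell$ does not divide $w_i$, then $y_jw_iz^{d_i-m+1}\in L$.
\end{enumerate}
Then there is an $m$-pointed order ideal $\OO$ with $h_\OO=h$, $\dv(\OO)=\dv$, and $J_\OO\cap\q^m=L$.
\end{lemma}

\begin{proof}
Let $u_i$ be obtained from $w_i$ by setting $\ell=1$. The $u_i$ are the monomials of $T$ of degree less than $m$. Put
\[\OO=\{u_iz^b\mid \deg u_i+b\leq d_i\}\cup\{\text{monomials in }\q^m\setminus L\}.\]
This set contains all monomials of degree less than $m$, and it has $c(t)+q(t)=h(t)$ elements in each degree $t\geq m$. It is closed under division by $z$, and under any division whose result lies in $\q^m$.

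We claim that $y_ju_iz^b\in\OO$ implies $\deg u_i+b<d_i$. If $\ell$ divides $w_i$, then $y_ju_i=u_{i'}$ with $i'<i$ by (a), so $\deg u_i+1+b\leq d_{i'}\leq d_i$. Otherwise $u_i=w_i$ has degree $m-1$, and (b) gives $b<d_i-m+1$. The claim shows both that $\OO$ is an order ideal and that $u_iz^{d_i-\deg u_i}$ is a corner.
\end{proof}

\begin{theorem}\label{thm:hf}
For an admissible pair $(h,\dv)$, the following are equivalent.
\begin{enumerate}
\item[(i)] The pair occurs.
\item[(ii)] The pair occurs with $Y$ a reduced set of $k$-rational points.
\item[(iii)] There is an $m$-pointed order ideal $\OO$ with $h_\OO=h$ and $\dv(\OO)=\dv$.
\item[(iv)] There are integers $\gamma_b(j)\geq0$, for $b\geq0$ and $j\geq m$, such that
\[\gamma_{b+1}(j)\leq\gamma_b(j),\qquad \gamma_b(j+1)\leq\gamma_b(j)^{\langle j\rangle},\qquad \gamma_b(m)\leq\rho(c(m+b)),\]
and $\sum_{b=0}^{t-m}\gamma_b(t-b)=q(t)$ for all $t\geq m$.
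\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:build} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iv). Choose $\ell$ general enough that Corollary \ref{cor:rho} applies to the finitely many spaces $W_t$. Put $\gamma_b(j)=\dim_k(T/N^{[b]})_j$. The first inequality holds because the layers increase, and the second is Theorem \ref{thm:MG}(a). Since $W_{m+b-1}$ has codimension $c(m+b)$, the third follows from Lemma \ref{lem:layer} and Corollary \ref{cor:rho}. The equation follows from Lemma \ref{lem:section} and \eqref{eq:layers}.

(iv)$\Rightarrow$(iii). By Theorem \ref{thm:MG}(a), for each $b$ there is a lex ideal $L^{[b]}\subseteq T$ which is zero in degrees less than $m$ and has codimension $\gamma_b(j)$ in each degree $j\geq m$. These ideals increase with $b$. So $L=\bigoplus_bL^{[b]}z^b$ is a monomial ideal in $\q^m$, and $\dim_k(\q^m/L)_t=q(t)$.

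List the monomials of $V$ in decreasing lexicographic order. Condition (a) of Lemma \ref{lem:glue} is clear. For (b), suppose that $\ell$ does not divide $w_i$, and let $b=d_i-m+1$. Then $c(m+b)\leq\nu-i$, so $w_i$ lies in the lex segment of codimension $c(m+b)$. By Corollary \ref{cor:rho}, $y_jw_i$ lies in the lex segment of $T_m$ of codimension $\rho(c(m+b))\geq\gamma_b(m)$. Hence $y_jw_i\in L^{[b]}$, and Lemma \ref{lem:glue} applies.
\end{proof}

\begin{remark}
Condition (iv) is a finite system, since $\gamma_b(j)\leq q(b+j)$. It also shows that the pairs which occur do not depend on the field $k$.
\end{remark}

\section{Separator degrees and the shifts of the resolution}

The same hyperplane section controls the resolution of $I_Z$. The next lemma recovers the theorem of \cite{GMV} on $\F_{n-1}$. What we need from it is the information about the remaining shifts.

\begin{lemma}\label{lem:tor}
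Let $Z$ be as in Convention \ref{conv}.
\begin{enumerate}
\item[(a)] For all $i$ and $j$,
\[\beta^R_{i,j}(I_Z)\leq\beta^S_{i,j}(N)+\binom{n-1}{i}\,|\{e\mid d_e=j-i-1\}|,\]
with equality if $I_Z$ is a monomial ideal.
\item[(b)] There are integers $a_1,\ldots,a_r$ such that
\begin{equation}\label{eq:last}
\F_{n-1}=\bigoplus_{i=1}^\nu R(-d_i-n)\oplus\bigoplus_{j=1}^rR(-a_j-n),
\end{equation}
and $|\{j\mid a_j=t\}|\leq\dim_k\soc(S/N)_t$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $I_Z\cap(\ell)=\ell I_{Z'}$, there is an exact sequence of $S$-modules
\[0\longrightarrow M(-1)\longrightarrow I_Z/\ell I_Z\longrightarrow N\longrightarrow0.\]
If $I_Z$ is a monomial ideal, then $N=I_Z\cap S$ and the sequence splits. The Betti numbers of the middle term over $S$ are those of $I_Z$ over $R$. The module $M(-1)=\bigoplus_i(S/\q)(-d_i-1)$ is resolved by Koszul complexes on $n-1$ variables. So (a) follows from the long exact sequence of $\Tor^S(-,k)$.

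We have $\Tor^S_n(N,k)=0$ and $\Tor^S_{n-1}(N,k)\cong\soc(S/N)(-n)$. The long exact sequence therefore begins
\[0\longrightarrow\bigoplus_ik(-d_i-n)\longrightarrow\F_{n-1}\otimes k\longrightarrow\soc(S/N)(-n),\]
which gives (b).
\end{proof}

\begin{theorem}\label{thm:res}
Let $Z$ be as in Convention \ref{conv}, with last syzygy module \eqref{eq:last}.
\begin{enumerate}
\item[(a)] There is an $m$-pointed order ideal $\OO$ with $h_\OO=\Delta H_Z$ and $\dv(\OO)=\deg_Z(P)$ which has $r$ distinct unmarked corners of degrees $a_1,\ldots,a_r$.
\item[(b)] If $k$ has characteristic zero, then $\OO$ can be chosen so that, in addition, $\beta_{i,j}(I_Z)\leq\beta_{i,j}(J_\OO)$ for all $i$ and $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take the order ideal built in the proof of Theorem \ref{thm:hf}, so that $L^{[b]}$ is the lex ideal of $N^{[b]}$. Let $N_+=N:(y_1,\ldots,y_{n-1},z)$. Since $z$ is a nonzero divisor modulo $\q^m$, we have $N_+\subseteq\q^m$. The layers satisfy
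\[N^{[b]}\subseteq N_+^{[b]}\subseteq N^{[b+1]}\qquad\text{and}\qquad T_1N_+^{[b]}\subseteq N^{[b]}.\]
The same inclusions hold between the $L^{[b]}$ and the lex ideals $L_+^{[b]}$ of the $N_+^{[b]}$. So for every monomial $v\in L_+^{[b]}\setminus L^{[b]}$, the monomial $vz^b$ is an unmarked corner of $\OO$. By \eqref{eq:layers}, the number of these in degree $t$ is $\dim_k(N_+/N)_t=\dim_k\soc(S/N)_t$. Now apply Lemma \ref{lem:tor}(b).

(b) Choose the basis $y_1>\cdots>y_{n-1}>\ell$ of $(I_P)_1$ generically, and take lexicographic initial terms. The spaces $\ini(W_t)$ increase with $t$, and they are strongly stable because generic initial ideals in characteristic zero are \cite[Section 4.2]{HH}. List the monomials of $V$ so that $\ini(W_t)$ is spanned by the $w_i$ with $d_i\leq t$, using decreasing order among those with equal $d_i$. Strong stability gives condition (a) of Lemma \ref{lem:glue}.

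Let $L=\bigoplus_b\ini(N^{[b]})z^b$. This is the lexicographic initial ideal of $N$ for $z>y_1>\cdots>y_{n-1}$. If $w\in W_{d_i}$ has initial monomial $w_i$ not divisible by $\ell$, then $w_i$ is also the initial monomial of $\overline w$. So Lemma \ref{lem:layer} gives condition (b), and Lemma \ref{lem:glue} produces $\OO$.

The monomial ideal $K$ from the proof of Theorem \ref{thm:build} defines a scheme as in Convention \ref{conv}. It has separator degrees $\dv(\OO)$, its image in $S$ is $J_\OO\cap\q^m=L$, and it has the Betti numbers of $J_\OO$. Apply Lemma \ref{lem:tor}(a) to $I_Z$ and to $K$, and use $\beta_{i,j}(N)\leq\beta_{i,j}(L)$ \cite[Section 3.3]{HH}. This proves the inequalities. For $i=n-1$ they show that $\OO$ has the corners required in (a).
\end{proof}

By Theorem \ref{thm:build}, the Betti numbers of $J_\OO$ are themselves attained by fat points. So in characteristic zero, the largest value of $\beta_{i,j}(I_Z)$ for a given pair $(h,\dv)$ is the largest value of $\beta_{i,j}(J_\OO)$ among the pointed order ideals with that pair.

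\begin{corollary}\label{cor:last}
There is a scheme $Z=mP+Y$ with $\deg_Z(P)=\dv$ and last syzygy module \eqref{eq:last} if and only if there is an $m$-pointed order ideal $\OO$ with $\dv(\OO)=\dv$ whose unmarked corners have degrees exactly $a_1,\ldots,a_r$. In that case $Y$ can be taken to be a reduced set of $k$-rational points.
\end{corollary}

\begin{proof}
Given $Z$, take the marked corners and the $r$ unmarked corners from Theorem \ref{thm:res}(a). Their divisors form an $m$-pointed order ideal with exactly these corners. The converse is Theorem \ref{thm:build}.
\end{proof}

In the plane we have $\nu=m$, and we can keep track of the whole Betti table. We use the classical bidiagonal Hilbert-Burch matrices (see \cite{CGO} and \cite[Chapter 3]{E}), and make $m$ of their columns vanish at $P$.

\begin{theorem}\label{thm:plane}
Suppose that the ideal of some zero-dimensional subscheme of $\pr^2$ has a minimal free resolution with
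\[\F_0=\bigoplus_{i=0}^\tau R(-p_i)\qquad\text{and}\qquad\F_1=\bigoplus_{i=1}^\tau R(-s_i).\]
Let $\Lambda\subseteq\{1,\ldots,\tau\}$ be any subset with $m$ elements. Then there is a scheme $Z=mP+Y$, with $Y$ reduced, which has the same graded Betti numbers and for which the entries of $\deg_Z(P)$ are the $s_i-2$ with $i\in\Lambda$.
\end{theorem}

\begin{proof}
Arrange that $p_0\geq\cdots\geq p_\tau$ and $s_1\geq\cdots\geq s_\tau$. By the Hilbert-Burch theorem, $\sum s_i=\sum p_i$ and all maximal minors of the syzygy matrix are nonzero. We have $s_i>p_{i-1}$. Indeed, otherwise the entries in rows $0,\ldots,i-1$ and columns $i,\ldots,\tau$ vanish, and so does the minor omitting row $\tau$.

Let $A_i$ be a product of $s_i-p_{i-1}$ linear forms and $B_i$ a product of $s_i-p_i$ linear forms. We choose the lines to be distinct, with no three meeting at a point other than $P$. For $i\in\Lambda$, exactly one factor of $A_i$ and one factor of $B_i$ are to vanish at $P$, and no other factors vanish there. Let $\Phi$ be the $(\tau+1)\times\tau$ matrix whose $i$-th column has $A_i$ in row $i-1$, $-B_i$ in row $i$, and zeros elsewhere. Up to sign, its maximal minors are
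\[G_i=A_1\cdots A_iB_{i+1}\cdots B_\tau,\qquad \deg G_i=p_i.\]
Since $G_0$ and $G_\tau$ are coprime, the $G_i$ generate the saturated ideal of a zero-dimensional scheme $Z$ with minimal syzygy matrix $\Phi$. So $Z$ has the required Betti numbers.

At a point of $Z$ other than $P$, the curves $G_0$ and $G_\tau$ meet transversally, so $Z$ is reduced there. Let $\varphi_1,\ldots,\varphi_m$ and $\psi_1,\ldots,\psi_m$ be the factors of the $A_i$ and of the $B_i$ that vanish at $P$, in order. Locally at $P$, the ideal is generated by the $m+1$ binary forms
\[\varphi_1\cdots\varphi_j\psi_{j+1}\cdots\psi_m,\qquad 0\leq j\leq m.\]
These are linearly independent: reducing a relation modulo $\varphi_1$ shows that the coefficient for $j=0$ is zero, and we then divide by $\varphi_1$ and repeat. So they generate $I_P^m$, and $Z=mP+Y$ with $Y$ reduced.

Compute $\Tor_2^R(R/I_Z,R/I_P)$ from the resolution of each factor. By Lemma \ref{lem:sep} we get $M(-2)\cong\ker(\Phi\otimes R/I_P)$. The columns indexed by $\Lambda$ vanish modulo $I_P$, so $\bigoplus_{i\in\Lambda}(R/I_P)(-s_i)$ is a direct summand of this kernel. Since $M$ is free of rank $m$ over $R/I_P$, this summand is the whole kernel.
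\end{proof}

The analogous statement is false in $\pr^3$.

\begin{example}\label{ex:fail}
Let $n=3$ and $m=2$. The order ideal with corners $y_1$, $z^3$, $y_2z^2$, $y_2^2z$, $y_2^3$ is $2$-pointed. It gives a scheme with $\Delta H_Z=(1,3,3,4)$, $\deg_Z(P)=(1,3,3)$, and $\F_2=R(-4)\oplus R^4(-6)$. Thus $(3,3,3)$ is a socle-vector. However, no scheme with this Hilbert function has a double point with separator degrees $(3,3,3)$. Its order ideal would have marked corners $z^3,y_1z^2,y_2z^2$, so its three quadrics would be $z^2,y_1z,y_2z$. Every other cubic is divisible by a quadric in $y_1,y_2$, so there could be no fourth cubic.
\end{example}

\section{Application: explicit numerical criteria}

In this section we eliminate the unknowns $\gamma_b(j)$ from Theorem \ref{thm:hf} in two cases. Throughout, $(h,\dv)$ is an admissible pair. A {\it down-set} in a partially ordered set is a subset that contains everything below any of its elements.

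\begin{lemma}\label{lem:fill}
Let $\emptyset=\Omega_{m-1}\subseteq\Omega_m\subseteq\cdots$ be finite down-sets. Suppose that $B_t\subseteq\Omega_t$, for $t\geq m$, are down-sets with
\[B_{t+1}\cap\Omega_t\subseteq B_t,\qquad |B_t|\leq q(t),\qquad |B_t\setminus\Omega_{t-1}|\geq\Delta q(t).\]
Then there are down-sets $D_t\subseteq\Omega_t$ with
\[D_{t+1}\cap\Omega_t\subseteq D_t,\qquad |D_t|=q(t),\qquad D_t\setminus\Omega_{t-1}=B_t\setminus\Omega_{t-1}.\]
\end{lemma}

\begin{proof}
Start with $D_{m-1}=\emptyset$. Given $D_{t-1}$, the down-set $B_t\cup D_{t-1}$ has at least $q(t-1)+\Delta q(t)=q(t)$ elements. So there is a down-set $D_t$ with $q(t)$ elements and $B_t\subseteq D_t\subseteq B_t\cup D_{t-1}$. These inclusions imply the other two properties.
\end{proof}

For $t\geq m$ and an integer $g$, put $g_t=\max\{g,0\}$. For $j=t-1,\ldots,m$, let $g_j$ be the least nonnegative integer with $g_j^{\langle j\rangle}\geq g_{j+1}$. Define
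\[\sigma_t(g)=g_m+\cdots+g_t.\]

\begin{theorem}\label{thm:cb}
If $(h,\dv)$ occurs, then for all $t\geq m$,
\begin{equation}\label{eq:cb}
\Delta q(t)\leq\binom{t+n-2}{n-2}\qquad\text{and}\qquad q(t)\geq\sigma_t(\Delta q(t)).
\end{equation}
The converse holds if $q(t)=0$ for all $t>d_1$. In particular, it holds if every $d_i$ equals the largest degree in which $h$ is nonzero.
\end{theorem}

\begin{proof}
Let $\Omega_t$ be the set of monomials of $T$ with degree between $m$ and $t$, ordered by divisibility. We identify $v\in\Omega_t$ with the monomial $vz^{t-\deg v}$ of $(\q^m)_t$.

Suppose that the pair occurs. By Theorem \ref{thm:hf} we may assume that $k$ has characteristic zero. The generic initial ideal of $N$ for $y_1>\cdots>y_{n-1}>z$ is strongly stable. It lies in $\q^m$, since $\q^m$ is its own generic initial ideal. So the monomials of $(\q^m)_t$ outside it form a down-set $D_t\subseteq\Omega_t$ with $q(t)$ elements. Division by $z$ shows that $D_t\cap\Omega_{t-1}\subseteq D_{t-1}$. Hence $D_t$ contains at least $\Delta q(t)$ monomials of $T_t$. This gives the first inequality, and Theorem \ref{thm:MG}(a) gives the second.

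Conversely, assume \eqref{eq:cb}. For $g\leq\dim_kT_t$, let $C_t(g)$ consist of the $g_j$ lexicographically smallest monomials of $T_j$, for $m\leq j\leq t$. By Theorem \ref{thm:MG}(a) this is a down-set with $\sigma_t(g)$ elements. It increases with $g$, and $C_{t+1}(g)\cap\Omega_t$ is again of the form $C_t(g')$.

Put $B_t=\emptyset$ for $t\gg0$. Going downwards, let $B_t$ be the larger of $C_t(\Delta q(t))$ and $B_{t+1}\cap\Omega_t$. The first set has at most $q(t)$ elements by \eqref{eq:cb}. By descending induction, the second has at most $q(t+1)-\Delta q(t+1)=q(t)$ elements. So Lemma \ref{lem:fill} provides down-sets $D_t$. The monomials of $\q^m$ that do not correspond to elements of the $D_t$ span an ideal $L$ with $\dim_k(\q^m/L)_t=q(t)$. If $q$ vanishes above $d_1$, then $L$ agrees with $\q^m$ in those degrees. So Lemma \ref{lem:glue} applies with the lexicographic order on $V$, and the pair occurs by Theorem \ref{thm:build}.
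\end{proof}

We now take $n=3$, with no restriction on $\dv$. Let $t\geq m$. Put $\mu(t)=\infty$ if $t\leq d_1$. If $t>d_1$, let $\mu(t)$ be the largest $\mu\in\{0,\ldots,m-1\}$ with
\[m+(m-1)+\cdots+(m-\mu+1)\leq c(t).\]
Grouping the monomials of $V$ by their exponent of $y_1$, we see from Corollary \ref{cor:rho} that $\rho(c(t))=\min\{\mu(t),m+1\}$. Define the nonnegative integers
\begin{gather*}
g(t)=\max_{j\geq t}\Delta q(j),\qquad \kappa(t)=\max_{j\geq t}\bigl(\Delta q(j)-\mu(j)\bigr),\\
\lambda(t)=g(t)-\kappa(t).
\end{gather*}
Let $\Psi(t)$ be the number of monomials of degree $t$ in $(y_1,y_2)^m\subseteq k[y_1,y_2,z]$ that are not divisible by $y_1^{\lambda(t)}z^{\kappa(t)}$.

\begin{theorem}\label{thm:p3}
An admissible pair occurs in $\pr^3$ if and only if $\kappa(m)\leq d_1-m+1$ and, for all $t\geq m$,
\[\Delta q(t)\leq t+1\qquad\text{and}\qquad q(t)\geq\Psi(t).\]
\end{theorem}

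\begin{proof}
Order $\N^2$ componentwise, and let
\[\Omega_t=\{(i,b)\in\N^2\mid b\leq t-m,\ i+b\leq t\}.\]
We identify $(i,b)\in\Omega_t$ with the monomial $y_1^iy_2^{t-i-b}z^b$ of $(\q^m)_t$. The set $\Omega_t\setminus\Omega_{t-1}$ consists of the $t+1$ points $\omega_t(i)=(i,t-\max\{i,m\})$ with $0\leq i\leq t$.

\smallskip
\noindent{\it Step 1: a reformulation.} We claim that the pair occurs if and only if there are down-sets $D_t\subseteq\Omega_t$, for $t\geq m$, such that
\begin{equation}\label{eq:D}
|D_t|=q(t),\qquad D_{t+1}\cap\Omega_t\subseteq D_t,\qquad (i,t-m)\in D_t\Rightarrow i<\mu(t).
\end{equation}
Given such sets, the other monomials of $\q^m$ span an ideal $L$. The numbers $\gamma_b(j)=\dim_k(T/L^{[b]})_j$ then satisfy Theorem \ref{thm:hf}(iv).

Conversely, take the ideal $L$ with lex layers from the proof of Theorem \ref{thm:hf}. The number of monomials of $(\q^m)_t\setminus L$ with $y_1$-exponent $i$ is
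\[a_t(i)=|\{b\mid 0\leq b\leq t-m,\ \gamma_b(t-b)>i\}|.\]
This is nonincreasing in $i$, so $D_t=\{(i,b)\mid b<a_t(i)\}$ is a down-set in $\Omega_t$ with $q(t)$ elements. The monomials of $\q^m$ with $y_1$-exponent $i$ span a free $k[y_2,z]$-module of rank one. Once $L$ meets this module in degree $t$, we have $a_{t+1}(i)\leq a_t(i)$. If it does not, then $D_t$ contains the whole $i$-th column of $\Omega_t$. Thus $D_{t+1}\cap\Omega_t\subseteq D_t$. If $(i,t-m)\in D_t$, then every $b\leq t-m$ is counted by $a_t(i)$, and so $i<\gamma_{t-m}(m)\leq\mu(t)$.

\smallskip
\noindent{\it Step 2: the conditions are sufficient.} The functions $\mu$, $g$, and $\kappa$ are nonincreasing. It follows that $\kappa(t)\geq g(t)-\mu(t)$, that is, $\lambda(t)\leq\mu(t)$. Also $\lambda(t)\geq\lambda(t+1)$. This is clear if $\kappa(t)=\kappa(t+1)$. Otherwise $\kappa(t)=\Delta q(t)-\mu(t)$, and then $\lambda(t)\geq\mu(t)\geq\mu(t+1)\geq\lambda(t+1)$.

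Let
\[B_t=\{(i,b)\in\Omega_t\mid i<\lambda(t)\text{ or }b<\kappa(t)\}.\]
Then $B_{t+1}\cap\Omega_t\subseteq B_t$ and $|B_t|=\Psi(t)\leq q(t)$. The set $B_t$ contains $\omega_t(i)$ whenever $i<\lambda(t)$ or $i>t-\kappa(t)$. So
\[|B_t\setminus\Omega_{t-1}|\geq\min\{g(t),t+1\}\geq\Delta q(t),\]
and Lemma \ref{lem:fill} provides down-sets $D_t$. If $t>d_1$ and $(i,t-m)\in D_t$, then this point lies in $B_t$. Since $t-m\geq\kappa(m)\geq\kappa(t)$, we get $i<\lambda(t)\leq\mu(t)$. Thus \eqref{eq:D} holds.

\smallskip
\noindent{\it Step 3: the conditions are necessary.} Assume \eqref{eq:D}. Let $X_t=\{i\mid\omega_t(i)\in D_t\}$ and $X_t^+=\{i\in X_t\mid i\geq m\}$. By \eqref{eq:D},
\begin{equation}\label{eq:X}
\Delta q(t)\leq|X_t|\leq t+1\qquad\text{and}\qquad \Delta q(t)-\mu(t)\leq|X_t^+|.
\end{equation}
If $i\in X_t^+$ and $b=t-i$, then $(m,b)\in D_t\cap\Omega_{m+b}\subseteq D_{m+b}$. So $\mu(m+b)>m$, which means that $b\leq d_1-m$. Hence $|X_t^+|\leq d_1-m+1$ for all $t$, and so $\kappa(m)\leq d_1-m+1$.

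It remains to show that $q(t)\geq\Psi(t)$, and we may assume that $D_t\neq\Omega_t$. Let $j>t$. Then $D_j\neq\Omega_j$, so $D_j$ misses a maximal element $\omega_j(i_0)$ of $\Omega_j$, where $m\leq i_0\leq j$. The points $\omega_{j-1}(i)$ and $\omega_{j-1}(i-1)$, when defined, lie below $\omega_j(i)$. So the map which fixes each $i<i_0$ and lowers each $i>i_0$ by one embeds $X_j$ in $X_{j-1}$ and $X_j^+$ in $X_{j-1}^+$. With \eqref{eq:X}, this gives $|X_t|\geq g(t)$ and $|X_t^+|\geq\kappa(t)$.

Put $\kappa'=|X_t^+|$ and $\lambda'=|X_t|-\kappa'\leq m$. The down-set $D_t$ contains every point of $\Omega_t$ with $i<\lambda'$. It also contains $\kappa'$ points with $i\geq\lambda'$ on the line $i+b=t$. Any $\kappa'$ monomials of one degree in two variables have at least $\min\{\kappa',e+1\}$ divisors in each lower degree $e$. So for $\lambda'\leq s\leq t$, the set $D_t$ has at least $\min\{\kappa',s-\lambda'+1\}$ points with $i\geq\lambda'$ and $i+b=s$. This is the number of such points with $b<\kappa'$. Therefore
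\[q(t)\geq|\Omega_t|-|E(\lambda',\kappa')|,\]
where $E(\lambda,\kappa)=\{(i,b)\in\Omega_t\mid i\geq\lambda,\ b\geq\kappa\}$. Let $\delta=\kappa'-\kappa(t)\geq0$. Since $\lambda'+\delta\geq\lambda(t)$, translation by $(\delta,-\delta)$ embeds $E(\lambda',\kappa')$ in $E(\lambda(t),\kappa(t))$. Hence $q(t)\geq|\Omega_t|-|E(\lambda(t),\kappa(t))|=\Psi(t)$.
\end{proof}

The number $\kappa(t)$ depends on all the degrees above $t$. Our last example shows that a dependence of this kind cannot be removed.

\begin{example}\label{ex:nonlocal}
Let $n=3$, $m=2$, and $\dv=(e,e,e)$ with $e\geq3$. Let
\[h(t)=\begin{cases}2t+1&\text{if } t\leq e,\\ 2e-2&\text{if } e<t<2e-2,\\ 2e-1&\text{if } t=2e-2,\\ 0&\text{if } t>2e-2.\end{cases}\]
The increase in degree $2e-2$ gives $\kappa(t)=1$ for $2\leq t\leq2e-2$. For $2\leq t\leq e$ we have $g(t)=2$, so $\Psi(t)=2t-1$, while $q(t)=2t-2$. Hence the pair does not occur. However, it does occur after either of the following changes.
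\begin{enumerate}
\item Replace $h(2e-2)$ by $0$. Then $\kappa=0$, so $\Psi(t)=2t-2=q(t)$ for $2\leq t\leq e$, and $\Psi(t)=0$ afterwards.
\item Add $1$ to $h(t)$ for $2\leq t\leq e-1$. Then $\Psi(t)=2t-1=q(t)$ in that range, and $\Psi(t)=t+1\leq q(t)$ for $e\leq t\leq2e-2$.
\end{enumerate}
In both cases the other conditions of Theorem \ref{thm:p3} are immediate. On any interval of $e-1$ consecutive degrees, $h$ agrees with one of these two functions. Since $e$ is arbitrary, the pairs that occur cannot be described by conditions each of which involves only $\dv$ and a bounded number of consecutive values of $h$. In particular, the inequalities \eqref{eq:cb} are not sufficient in general.
\end{example}

\end{document}
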